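\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\bP{\mathbf{P}}
\def\CH{\mathrm{CH}}
\def\Res{\mathrm{Res}}
\def\dlog{\mathrm{dlog}\,}
\def\eps{\varepsilon}

\title{Quartic hypersurfaces without a multiplicative\\ Chow--K\"unneth decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a very general quartic hypersurface of dimension $n=4,7,10,\dots$ has no
multiplicative Chow--K\"unneth decomposition. The proof also applies to quintics and to every
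higher degree. Since all smooth cubics have such a decomposition, this settles the existence
problem for very general hypersurfaces in these dimensions. The obstruction is an explicit
logarithmic $n$-form, attached to a family of quartics which are quadratic in the squares of the
coordinates.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Multiplicative Chow--K\"unneth decompositions}

Let $X$ be a smooth complex projective variety of dimension $n$.\footnote{Chow groups have
$\Q$-coefficients and cohomology groups have $\C$-coefficients.}
A \textbf{Chow--K\"unneth decomposition} of $X$ is an expression
$$
\Delta_X=\pi_0+\dots+\pi_{2n}\in \CH^n(X\times X)
$$
of the diagonal as a sum of orthogonal idempotents, where $\pi_i$ acts on $H^*(X)$ as the
projection to $H^i(X)$. Regard the small diagonal $\Delta^{\mathrm{sm}}\in\CH^{2n}(X^3)$ as a
correspondence from $X\times X$ to $X$. Following Shen and Vial \cite{SV}, the decomposition is
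\textbf{multiplicative} if
$$
\pi_l\circ\Delta^{\mathrm{sm}}\circ(\pi_i\otimes\pi_j)=0\qquad\text{whenever } l\neq i+j .
$$
We then call it an \textbf{MCK decomposition}. It gives a motivic form of Beauville's splitting
of the Chow ring \cite{Bea}.

The model case is that of K3 surfaces, where the required identity is due to Beauville and Voisin
\cite{BV}. For hypersurfaces the problem has been studied from several sides. In \cite{V}, Voisin
decomposed the small diagonal of a Calabi--Yau hypersurface up to a term coming from its lines, and
related the problem to cup products in families; in \cite{Fu}, Fu extended this decomposition to
Calabi--Yau complete intersections and to higher diagonals of hypersurfaces of general type; by
work of Diaz \cite{Di} and of Fu, Laterveer and Vial \cite{FLV}, every smooth cubic hypersurface
has an MCK decomposition. In the other direction, Ceresa's theorem \cite{Ce} implies that a very
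general plane quartic has none, and further counterexamples of general type are discussed in
\cite{FLV}.

This leaves the question of whether the theorem on cubics extends to Fano hypersurfaces of higher
degree, and first of all to quartics. To our knowledge the published results do not decide it. We
show that the extension fails already for quartic fourfolds, and that it continues to fail for
quartics of arbitrarily large dimension.

\subsection{Preliminary results on logarithmic forms}\label{sec:prelim}

We will use three standard facts.

\begin{itemize}
\item[(L1)] Let $B$ be a smooth variety with a smooth compactification whose boundary has simple
normal crossings. A nonzero algebraic form on $B$ with at most logarithmic poles at the boundary
has nonzero class in $H^*(B)$ \cite[3.2.13 and 3.2.14]{De}.

\item[(L2)] Let $Y$ be a smooth projective variety and let $\theta$ be a rational section of
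$K_Y^{\otimes 2}$ with divisor $-D$, where $D$ is effective and $(Y,\frac12D)$ is log canonical.
If $Y'\to Y$ is a generically finite surjection with $Y'$ smooth, then a rational top form on $Y'$
whose square is the pullback of $\theta$ has at most simple poles \cite[Proposition 5.20]{KM}.
Moreover, log canonicity of $(Y,\frac12D)$ is a Zariski open condition on $D$ in a linear system
\cite[Section 9.5.D]{La}.

\item[(L3)] If $D$ is a simple normal crossing divisor in a complex manifold $\Sigma$, the
complexes $\Omega^\bullet(\log D)$ and $\Omega^\bullet(\log D)(-D)$ compute
$H^*(\Sigma\setminus D)$ and $H^*(\Sigma,D)$, and the wedge product between them computes the cup
product. The second complex consists of the holomorphic forms which pull back to zero on every
component of $D$.
\end{itemize}

\subsection{Statement of the main theorem}

\begin{theorem}[Main Theorem]\label{main}
Let $n\geq4$ with $n\equiv1 \pmod 3$. A very general quartic hypersurface in $\P^{n+1}$ has no MCK
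decomposition. The same is true for a very general hypersurface of any degree $d\geq4$ in
$\P^{n+1}$.
\end{theorem}

The theorem excludes every Chow--K\"unneth decomposition, and not just the one defined by powers of
the hyperplane class. Linear spaces and quadrics have MCK decompositions, because rational and
homological equivalence agree on their powers. Together with \cite{Di,FLV} we obtain:

\begin{corollary}
Let $n\geq4$ with $n\equiv1\pmod3$. A very general hypersurface of degree $d$ in $\P^{n+1}$ has an
MCK decomposition if and only if $d\leq3$.
\end{corollary}

\begin{remark}
Our construction divides the $n+2$ coordinates into three groups of equal size. It does not treat
the dimensions $n\not\equiv1\pmod3$, and we make no claim about them.
\end{remark}

The proof is given in Section \ref{sec:proof}. It relies on three older ideas: the passage from
the small diagonal to cup products in a family, due to Voisin \cite{V}; degeneration to a singular
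variety with a moving singular locus, as in \cite{Ce}; and Mumford's use of holomorphic forms to
detect cycles on every Zariski open subset of a parameter space \cite{Mu}. The new ingredient is an
$n$-dimensional family of quartic $n$-folds admitting two finite quotients which do not vary.

\section{A preliminary computation}

In this section we study the varieties which will occur as these quotients. From now on
$$
n=3k-2,\qquad k\geq2.
$$
For $v\in\C^k$ we write $v^2=(v_1^2,\dots,v_k^2)$. We denote by $e_1,\dots,e_k$ the standard basis
of $\C^k$ and put $E_i=e_ie_i^T$.

Fix a $k\times k$ matrix $L$ whose last row is $e_k^T$, and such that all minors, of every size,
taken from its first $k-1$ rows are nonzero. In particular $L$ is invertible. Let
$\bP=\P(1^{2k},2^k)$, with coordinates $p,u\in\C^k$ of weight $1$ and $\zeta\in\C^k$ of weight $2$.
It is smooth where $(p,u)\neq0$. Define
$$
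H(\lambda)=\begin{pmatrix}\lambda E_1&L^T\\ L&E_k\end{pmatrix},\qquad
F_\lambda=\begin{pmatrix}p^2\\u^2\end{pmatrix}^{T}H(\lambda)^{-1}
\begin{pmatrix}p^2\\u^2\end{pmatrix}+\sum_{i=1}^k\zeta_i^2 ,
$$
and let $Z_\lambda=\{F_\lambda=0\}\subset\bP$. This is a hypersurface of dimension $n$ and weighted
degree $4$.

Put $r=L^{-1}u^2$, $r'=(L^T)^{-1}p^2$ and $m=(L^{-1})_{1k}$. Note that $r_k=u_k^2$. The matrix
$H(\lambda)$ is a rank one perturbation of $H(0)$ and is invertible for $\lambda m^2\neq1$.
Inverting it gives
\begin{equation}\label{eq:F}
F_\lambda=2\sum_i r_ip_i^2-(r'_k)^2-\mu\,(r_1-mr'_k)^2+\sum_i\zeta_i^2,
\qquad \mu=\frac{\lambda}{1-\lambda m^2},
\end{equation}
and we have $\sum_ir_ip_i^2=\sum_jr'_ju_j^2$.

\begin{lemma}\label{lem:sing}
For all but finitely many $\lambda$, a point of $\bP$ at which all partial derivatives of
$F_\lambda$ vanish satisfies one of the following:
$$
\mathrm{(I)}\quad p=\zeta=0,\ r_1=0;\qquad\qquad \mathrm{(II)}\quad u=\zeta=0,\ r'_k=0 .
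$$
\end{lemma}

\begin{proof}
Write $(p^2,u^2)=H(\lambda)(z,z')$, that is,
$$
p^2=\lambda z_1e_1+L^Tz',\qquad u^2=Lz+z'_ke_k .
$$
The derivatives vanish if and only if $\zeta=0$ and $z_ip_i^2=z'_ju_j^2=0$ for all $i,j$. Summing
over $i$ and over $j$ and subtracting, we get $\lambda z_1^2=(z'_k)^2$.

If $S$ is the support of the vector $(z,z')$, then this vector lies in the kernel of the principal
submatrix $H(\lambda)_{SS}$. For a given $S$ there is at most one $\lambda$ for which the kernel
contains a vector with $z_1\neq0$. Indeed, by symmetry of $H$, kernel vectors for $\lambda$ and
$\tilde\lambda$ satisfy $(\lambda-\tilde\lambda)z_1\tilde z_1=0$. After excluding finitely many
$\lambda$ we therefore have $z_1=z'_k=0$.

Suppose that $z$ and $z'$ are both nonzero. The submatrix of $L$ with rows in the support of $z'$
and columns in the support of $z$ then has both a left and a right kernel. It does not involve the
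last row, so it has maximal rank, a contradiction. Hence $z'=0$, which gives (I), or $z=0$, which
gives (II).
\end{proof}

Call $\lambda$ \textbf{admissible} if $H(\lambda)$ is invertible and the conclusion of Lemma
\ref{lem:sing} holds. Let $Z_\lambda^{\mathrm{sm}}\subset Z_\lambda$ be the open set where
$(p,u)\neq0$ and $dF_\lambda\neq0$. Let $\Omega$ and $\Omega'$ be the contractions of
$dp\wedge du\wedge d\zeta$ and $dp\wedge du$ with the weighted Euler field. Since $\Omega$ has
weight $4k$, the quotient $\Omega/F_\lambda^k$ is a top form on $\bP\setminus Z_\lambda$. We now
show that its residue extends across the singularities.

\begin{proposition}\label{prop:alpha}
For admissible $\lambda$ there is a class
$$
\alpha_\lambda\in H^n\big(Z_\lambda,\ Z_\lambda\cap\{u_k=0\}\big)
$$
whose image in $H^n(Z_\lambda^{\mathrm{sm}})$ is $\Res(\Omega/F_\lambda^k)$.
\end{proposition}

\begin{proof}
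The group $\Gamma=\{\pm1\}^{2k}$ acts on $\bP$ by changing the signs of the $p_i$ and $u_j$. Let
$\chi$ be the product of all the signs. The form $\Omega/F_\lambda^k$ has character $\chi$, so its
boundary lies in $H^{n+2}(\bP,\bP\setminus Z_\lambda)^\chi$. We will show that the Gysin map
\begin{equation}\label{eq:gysin}
H^n(Z_\lambda)^\chi\longrightarrow H^{n+2}(\bP,\bP\setminus Z_\lambda)^\chi
\end{equation}
is an isomorphism. This suffices: the sign change of $u_k$ acts trivially on $\{u_k=0\}$, so the
$\chi$-parts of the absolute and relative cohomology of $Z_\lambda$ agree.

The map \eqref{eq:gysin} comes from the morphism $\C_{Z_\lambda}\to i^!\C_{\bP}[2]$, where $i$ is
the inclusion. This morphism is an isomorphism where $dF_\lambda\neq0$, since there the pair
$(\bP,Z_\lambda)$ is locally a finite quotient of a smooth pair. Push it forward to
$Z_\lambda/\Gamma$ and take $\chi$-parts. It is then enough to find, for each point $x$ of type (I)
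or (II), an element $\sigma\in\Gamma$ which fixes $x$, satisfies $\chi(\sigma)=-1$ and acts
trivially on the cohomology of the stalks of both complexes at $x$. We will find local coordinates
at $x$ in which $F_\lambda$ is weighted homogeneous, and in which $\sigma$ is the element $-1$ of
the associated circle action. Such a $\sigma$ is isotopic to the identity on a small ball through
maps preserving $Z_\lambda$, and so has the required property.

\vspace{6pt}
\noindent\textbf{$\bullet$ Case (I).}
\vspace{6pt}

Work in a chart where some $u_j$ equals $1$. The $2k-1$ linear forms
$r_1,\dots,r_k,(Lr)_1,\dots,(Lr)_{k-1}$ are in general position. Hence those of the functions
$r_1,\dots,r_{k-1},u_1,\dots,u_k$ which vanish at $x$, together with $p$ and $\zeta$, are part of a
coordinate system at $x$. Complete it with functions of $u^2$. Put $S=\{1\}$ if $u_k(x)\neq0$ and
$S=\{1,k\}$ if $u_k(x)=0$. Since $r'_k$ is linear in $p^2$, Equation \eqref{eq:F} can be written
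$$
F_\lambda=\sum_{i\notin S}\rho_i\,p_i^2+q+\sum_i\zeta_i^2,\qquad
\rho_i=2r_i+(\text{a linear form in }p^2\text{ and }r_1).
$$
Here $q$ is a quadratic form in $p_1^2,r_1$ if $S=\{1\}$, and in $p_1^2,p_k^2,u_k^2,r_1$ if
$S=\{1,k\}$. For $i\notin S$, replace the coordinate $r_i$ by $\rho_i$ if $r_i(x)=0$, and replace
$p_i$ by $\rho_i^{1/2}p_i$ otherwise.

Give weight $1$ to $p_1$ if $S=\{1\}$, and to $p_1,p_k,u_k$ if $S=\{1,k\}$. Give weight $2$ to
$r_1$, to the $\zeta_i$ and to the $p_i$ with $i\notin S$. Give weight $0$ to the remaining
coordinates. Then $F_\lambda$ is homogeneous of weight $4$, and $-1$ acts as the element of
$\Gamma$ which changes the signs of the one or three coordinates of weight $1$.

\vspace{6pt}
\noindent\textbf{$\bullet$ Case (II).}
\vspace{6pt}

On the hyperplane $r'_k=0$, the linear forms $r'_1,\dots,r'_{k-1}$ and $p_i^2=(L^Tr')_i$ are in
general position. So the functions $r'_j$ and $p_i$ which vanish at $x$ are again part of a
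coordinate system. Repeat the argument given for $S=\{1\}$, with $(p,r,p_1,r_1)$ replaced by
$(u,r',u_k,r'_k)$. It produces the element $\sigma$ which changes the sign of $u_k$.
\end{proof}

We need two descriptions of $\alpha_\lambda$. The first holds on the open set
$V\subset Z_\lambda^{\mathrm{sm}}$ where $\zeta\neq0$, which is covered by the $k$ sets
$\{\zeta_i\neq0\}$.

\begin{proposition}[due to Carlson and Griffiths]\label{prop:CG}
The restriction of $\alpha_\lambda$ to $V$ lifts to a class in
$\mathbb{H}^n(V,\Omega_V^{\geq 2k-1})$ whose image in $H^{k-1}(V,\Omega_V^{2k-1})$ is a nonzero
constant multiple of the \v{C}ech class
$$
\frac{\Omega'}{\zeta_1\cdots\zeta_k}.
$$
\end{proposition}

\begin{proof}
This is the reduction of the order of the pole in \cite[Section 3]{CG}. That computation takes
place in the \v{C}ech--de Rham complex and does not use compactness. On $\{\zeta_i\neq0\}$ one
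lowers the order of the pole by contracting with
$(\partial F_\lambda/\partial\zeta_i)^{-1}\partial/\partial\zeta_i$. After $k-1$ steps the pole is
logarithmic, and the residue is given by one more contraction. Up to a nonzero constant, the
component of \v{C}ech degree $k-1$ is therefore the contraction of $\Omega$ with all the
$\partial/\partial\zeta_i$, divided by the product of the
$\partial F_\lambda/\partial\zeta_i=2\zeta_i$.
\end{proof}

The second description concerns the limit $\lambda\to0$. Let
$$
W=\{(\xi:u)\in\P^{2k-1}\ :\ u^2=L\xi^2,\ u_k=\xi_k\}.
$$
This is a smooth intersection of $k-1$ quadrics in $\P^{2k-2}$. By adjunction, the form given in
the chart $\xi_k=1$ by
$$
\omega_W=\frac{d\xi_1\wedge\dots\wedge d\xi_{k-1}}{u_1\cdots u_{k-1}}
=\mathrm{const}\cdot\frac{du_1\wedge\dots\wedge du_{k-1}}{\xi_1\cdots\xi_{k-1}}
$$
is regular except for a simple pole along $\xi_k=0$. Let $W^\circ\subset W$ be the open set where
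all $\xi_i$ are nonzero.

\begin{lemma}\label{lem:spheres}
Let $C\subset W^\circ$ be a relatively compact open set. For small $\lambda\neq0$ there are maps
$$
s_\lambda:C\times S^{2k-1}\longrightarrow Z_\lambda^{\mathrm{sm}}\cap\{u_k\neq0\}
$$
with the following properties as $\lambda\to0$:
\begin{itemize}
\item $s_\lambda$ converges uniformly to the map $((\xi:u),\theta)\mapsto(0:u:0)$;
\item the fibre integrals $\int_{S^{2k-1}}s_\lambda^*\alpha_\lambda\in H^{k-1}(C)$ are represented
by holomorphic forms converging uniformly to a nonzero constant multiple of $\omega_W$.
\end{itemize}
\end{lemma}

\begin{proof}
Work in the chart $u_k=1$. The functions $u_1,\dots,u_{k-1}$ are local coordinates on $W^\circ$,
and $r_i=\xi_i^2$. Use $v=(\sqrt2\,\xi_ip_i,\ \zeta_i)\in\C^{2k}$ as coordinates in the remaining
directions. By Equation \eqref{eq:F},
$$
F_\lambda=v^TAv-\mu\xi_1^4,
$$
where $A$ is a symmetric matrix of holomorphic functions with $A=1$ at $v=0$, $\lambda=0$. For small
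$v$ and $\lambda$, uniformly over $C$, we may replace $v$ by $A^{1/2}v$. Then
$$
F_\lambda=\sum v_i^2-\mu\xi_1^4,\qquad \Omega=J\,dv\wedge du_1\wedge\dots\wedge du_{k-1},
$$
where $J$ is holomorphic and is a nonzero constant multiple of $1/(\xi_1\cdots\xi_{k-1})$ at $v=0$,
$\lambda=0$. For $\theta$ in the real unit sphere, define $s_\lambda$ by
$v=\sqrt\mu\,\xi_1^2\,\theta$. The first property is clear.

The Gelfand--Leray integral
$$
I(\tau)=\int_{\sqrt\tau\,S^{2k-1}}\frac{J\,dv}{d(\sum v_i^2)}
=\tfrac12\mathrm{vol}(S^{2k-1})\,\tau^{k-1}\big(J|_{v=0}+O(\tau)\big)
$$
is holomorphic in $\tau$ near $0$, and in the parameters. The fibre integral of the residue is
computed on the Leray tubes over our spheres. Up to a nonzero constant, it is
$$
I^{(k-1)}(\mu\xi_1^4)\ du_1\wedge\dots\wedge du_{k-1}.
$$
Letting $\lambda\to0$ gives the second property.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

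\subsection{Plan of the proof}\label{sec:plan}

We first construct the family of quartics. Let $T=(\C^*)^n$, with coordinates
$$
t=(a_1,\dots,a_{k-1},\ b_1,\dots,b_k,\ c_1,\dots,c_{k-1}).
$$
Put $a_k=c_k=1$, and denote by $a,b,c$ the corresponding diagonal matrices. Choose a general triple
$(M,L,\lambda_0)$, where $M$ is a $k\times k$ matrix, $L$ is as above and $\lambda_0\in\C$. Define
$$
G(t,\eps)=\begin{pmatrix}
\eps E_1&(bMa)^T&(cL)^T\\
bMa&\lambda_0E_1&L^T\\
cL&L&E_k
\end{pmatrix},\qquad g(t)=\det G(t,0).
$$
We will see in Section \ref{sec:poles} that $g$ is not identically zero. Let $x,y,u\in\C^k$ be the
coordinates on $\P^{n+1}=\P^{3k-1}$, put $w=(x^2,y^2,u^2)$, and let
$$
X_{t,\eps}=\{f_{t,\eps}=0\}\subset\P^{n+1},\qquad f_{t,\eps}=w^TG(t,\eps)^{-1}w .
$$

Write $G^{-1}w=(z_x,z_y,z_u)$. If $J$ is the first or the second block of indices and $I$ is its
complement, then completing the square gives
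\begin{equation}\label{eq:schur}
w^TG^{-1}w=w_I^TG_{II}^{-1}w_I+z_J^TS_Jz_J,\qquad S_J=G_{JJ}-G_{JI}G_{II}^{-1}G_{IJ}.
\end{equation}
For $J=x$ we have $G_{II}=H(\lambda_0)$. For $J=y$ we have
$G_{II}=\mathrm{diag}(1,c)\,H(\eps)\,\mathrm{diag}(1,c)$, because $c_k=1$.

Let $B$ be a connected finite \'etale cover of a dense Zariski open subset of $T$, such that on $B$:
\begin{itemize}
\item $g$ does not vanish, and all the coordinates $t_i$ have square roots;
\item there are matrices $\Theta_x,\Theta_y$ of regular functions with $S_J(t,0)=\Theta_J^T\Theta_J$;
\item the $3k-1$ linear forms $z_i$, $(Maz)_i$ for $1\leq i\leq k$ and $(Lz)_j$ for $1\le j<k$ are
in general position on $\C^k$.
\end{itemize}
We are free to shrink the open subset of $T$. Over a compact subset of $B$ and for small $\eps$, the
matrices $\Theta_J$ extend continuously to solutions of $S_J(t,\eps)=\Theta_J^T\Theta_J$, by taking
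square roots of symmetric matrices close to $1$. We obtain finite maps $\P^{n+1}\to\bP$,
$$
\varphi_1(x:y:u)=(y:u:\Theta_xz_x),\qquad \varphi_2(x:y:u)=(x:c^{-1/2}u:\Theta_yz_y).
$$
They are the quotients by the sign changes of $x$ and of $y$ respectively. By Equation
\eqref{eq:schur}, $\varphi_1^*F_{\lambda_0}=\varphi_2^*F_\eps=f_{t,\eps}$. Thus we have maps
$$
Z_{\lambda_0}\xleftarrow{\ \varphi_1\ }X_{t,\eps}\xrightarrow{\ \varphi_2\ }Z_\eps
$$
whose targets do not depend on $t$.

Next consider
$$
\Sigma=\{(t,(\xi:y:u))\in B\times\P^{3k-1}\ :\ y^2=bMa\,\xi^2,\ \ u^2=cL\,\xi^2,\ \ u_k=\xi_k\}.
$$
By the general position assumption, the projection $\varpi:\Sigma\to B$ is smooth and projective of
relative dimension $k-1$, and
$$
D=\{\xi_1\cdots\xi_k\,y_1\cdots y_k=0\}\subset\Sigma
$$
has simple normal crossings. The point $\iota(t,\xi,y,u)=(0:y:u)$ of $\P^{n+1}$ satisfies
$w=G(t,0)(\xi^2,0,0)$, so it lies on $X_{t,0}$. At $\eps=0$ we have
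\begin{equation}\label{eq:onSigma}
\varphi_1\iota=(y:u:\Theta_x\xi^2),\qquad \varphi_2\iota=(0:c^{-1/2}u:0).
\end{equation}

We define three classes. The first is
$$
\alpha=(\varphi_1\iota)^*\alpha_{\lambda_0}\in H^n(\Sigma).
$$
The second is the pullback $\omega$ of $\omega_W$ under the map $(\xi:c^{-1/2}u):\Sigma\to W$. It is
a closed section of $\Omega^{k-1}_\Sigma(\log D)$. For the third, let
$W'=\{y^2=M\xi^2\}\subset\P^{2k-1}$. This smooth intersection of $k$ quadrics carries the
holomorphic top form $d\xi_1\wedge\dots\wedge d\xi_{k-1}/(y_1\cdots y_k)$, written in the chart
$\xi_k=1$. Let $\omega'$ be its pullback under $(a^{1/2}\xi:b^{-1/2}y):\Sigma\to W'$. The image of
$D$ in $W'$ has dimension $k-2$, so $\omega'$ is a closed section of
$\Omega^{k-1}_\Sigma(\log D)(-D)$. In particular $\omega\wedge\omega'$ is holomorphic on $\Sigma$.

Theorem \ref{main} follows from the next three propositions.

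\begin{proposition}\label{prop:vanishing}
Suppose that Theorem \ref{main} fails for some $d\geq4$. Then, after shrinking $B$,
$$
\alpha\cup[\omega]=0\quad\text{in } H^{n+k-1}(\Sigma\setminus D).
$$
\end{proposition}

This is proved in Sections \ref{sec:products} and \ref{sec:degeneration}.

\begin{proposition}\label{prop:Phi}
The class $\varpi_*(\alpha\cup[\omega\wedge\omega'])\in H^n(B)$ is a nonzero multiple of the class of
$$
\Phi=\Big(\frac{t_1\cdots t_n}{g(t)}\Big)^{1/2}\ \frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.
$$
\end{proposition}

This is proved in Section \ref{sec:Phi}. The square root exists on $B$, because
$g=\det H(\lambda_0)\cdot(\det\Theta_x)^2$.

\begin{proposition}\label{prop:nonexact}
For every choice of $B$, the class of $\Phi$ in $H^n(B)$ is nonzero.
\end{proposition}

This is proved in Section \ref{sec:poles}.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. Multiply the equality of Proposition \ref{prop:vanishing} by
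$[\omega']\in H^{k-1}(\Sigma,D)$. By (L3) we get $\alpha\cup[\omega\wedge\omega']=0$ in
$H^*(\Sigma,D)$, and hence in $H^*(\Sigma)$. This contradicts Propositions \ref{prop:Phi} and
\ref{prop:nonexact}.
\end{proof}

\subsection{Products in a family of hypersurfaces}\label{sec:products}

The following lemma is the only place where MCK decompositions are used. It is a version of the
spreading argument of \cite{V}. We write $h$ for the hyperplane class.

\begin{lemma}\label{lem:products}
Suppose that Theorem \ref{main} fails in degree $d$. Then there is a dense Zariski open set $U$ of
forms of degree $d$, all defining smooth hypersurfaces, with the following property. Let $K\to U$ be
a continuous map from a compact polyhedron, and let $Y\to K$ be the induced family of hypersurfaces.
If $\beta_1,\beta_2\in H^n(Y)$ satisfy $h\beta_1=h\beta_2=0$, then
$$
\beta_1\beta_2\in h^n\cdot H^0(K).
$$
\end{lemma}

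\begin{proof}
By assumption, the forms whose hypersurface has an MCK decomposition are not contained in a
countable union of proper subvarieties. So one of them has coefficients which are algebraically
independent over $\Q$. An isomorphism of algebraically closed fields identifies its hypersurface
with the geometric generic member of the universal family, compatibly with Chow groups and
$\ell$-adic cohomology. Hence the geometric generic member has an MCK decomposition. Its groups
$\CH^0=\Q$ and $\CH^1=\Q h$ inject into cohomology, so $\pi_0(1)=1$ and $\pi_2(h)=h$.

The projectors, and the finitely many relations which they satisfy, spread out over a finite \'etale
cover $U'$ of a dense open set $U$. Cohomology injects under pullback to a finite cover, and the
coefficient of $h^n$ in the conclusion is determined by integration along the fibres. We may
therefore assume that $K\to U$ lifts to $U'$.

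The relative correspondences $\pi_i$ now act $H^*(K)$-linearly on $H^*(Y)$. Their images $A_i$ satisfy
$$
H^*(Y)=\bigoplus_{i=0}^{2n} A_i,\qquad A_iA_j\subset A_{i+j},\qquad 1\in A_0,\qquad h\in A_2.
$$
On the Leray spectral sequence of $Y\to K$, the projector $\pi_i$ acts as the projection to the
$i$-th row. By the Lefschetz hyperplane theorem it follows that, for $i\neq n$,
$$
A_i=0\ \text{ if $i$ is odd},\qquad A_i=h^{i/2}H^*(K)\ \text{ if $i$ is even}.
$$
Let $\beta\in H^n(Y)$ satisfy $h\beta=0$. Each component of $\beta$ is killed by $h$. A component
outside $A_n$ has the form $h^j\gamma$ with $2j<n$ and $\gamma\in H^*(K)$. Then $h^n\gamma=0$, and
integration along the fibres gives $\gamma=0$. Thus $\beta_1,\beta_2\in A_n$, and
$\beta_1\beta_2\in A_{2n}=h^nH^*(K)$.
\end{proof}

\subsection{Degeneration to \texorpdfstring{$\Sigma$}{Sigma}}\label{sec:degeneration}

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
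We will apply Lemma \ref{lem:products} to a perturbation of $u_k^{d-4}f_{t,\eps}$, and then restrict
to the spheres of Lemma \ref{lem:spheres}.

\vspace{6pt}
\noindent\textbf{$\bullet$ Step 1: choice of the parameters.}
\vspace{6pt}

Let $P$ be a nonzero polynomial on the space of forms of degree $d$ which vanishes outside $U$.
Choose a form $f'$ at which the top degree part of $P$ is nonzero. Then
$P(u_k^{d-4}f_{t,\eps}+\delta f')$ is a nonzero polynomial in $\delta$. Its lowest nonzero
coefficient has the form $\eps^j(P_0(t)+O(\eps))$, where $P_0$ is a nonzero regular function on $B$.
Shrink $B$ so that $P_0$ has no zeros.

Let $K'\subset\Sigma\setminus D$ be a compact semialgebraic deformation retract, and put
$K=\varpi(K')$. If $\eps\neq0$ is small, and $\delta\neq0$ is small in terms of $\eps$, then $\eps$
is admissible and
$$
u_k^{d-4}f_{t,\eps}+\delta f'\in U\qquad\text{for all }t\in K.
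$$
Let $Y_\delta\subset K\times\P^{n+1}$ be the family defined by these forms, and let
$X_\eps\subset K\times\P^{n+1}$ be the family of the quartics $X_{t,\eps}$.

\vspace{6pt}
\noindent\textbf{$\bullet$ Step 2: the two classes.}
\vspace{6pt}

Put $Y_0=X_\eps\cup\{u_k=0\}\subset K\times\P^{n+1}$. By Proposition \ref{prop:alpha}, the classes
$$
\beta_1=\varphi_1^*\alpha_{\lambda_0},\qquad \beta_2=\varphi_2^*\alpha_\eps
$$
lie in $H^n_c(X_\eps\cap\{u_k\neq0\})$. The class $h$ vanishes on $\{u_k\ne0\}$, so it annihilates
them. Extend them by zero to $Y_0$, and then to a neighbourhood $N$ of $Y_0$ which deformation
retracts onto $Y_0$. We still have $h\beta_1=h\beta_2=0$ on $N$. For small $\delta$ we have
$Y_\delta\subset N$, and Lemma \ref{lem:products} gives
\begin{equation}\label{eq:zero}
\beta_1\beta_2=0\quad\text{on }Y_\delta\cap\{u_k\neq0\}.
\end{equation}

\vspace{6pt}
\noindent\textbf{$\bullet$ Step 3: restriction to the spheres.}
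\vspace{6pt}

The map $\Sigma\to W$ sends $K'$ into a relatively compact open set $C\subset W^\circ$. Composing it
with $s_\eps$ gives a map $K'\times S^{2k-1}\to Z_\eps^{\mathrm{sm}}$. By Equation
\eqref{eq:onSigma}, this map converges to $\varphi_2\iota\circ\mathrm{pr}$ as $\eps\to0$, where
$\mathrm{pr}$ is the projection to $K'$. At the points of $\iota(K')$ the coordinates
$y_1,\dots,y_k,u_k$ are nonzero, so $\varphi_2:\P^{n+1}\to\bP$ is a local isomorphism there. For
small $\eps$ our map therefore lifts to a map over $K$,
$$
\tilde s_\eps:K'\times S^{2k-1}\longrightarrow X_\eps\cap\{u_k\neq0\},
$$
which converges uniformly to $\iota\circ\mathrm{pr}$.

The image of $\tilde s_\eps$ is compact and consists of smooth points of the fibres. By the implicit
function theorem, for small $\delta$ the map $\tilde s_\eps$ is homotopic in $N$ to a map into
$Y_\delta\cap\{u_k\neq0\}$. Equation \eqref{eq:zero} gives
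\begin{equation}\label{eq:zero2}
\tilde s_\eps^*\beta_1\cup\tilde s_\eps^*\beta_2=0 .
\end{equation}

The maps $\varphi_1\tilde s_\eps$ take values in the fixed polyhedron $Z_{\lambda_0}$, and converge
uniformly to $\varphi_1\iota\circ\mathrm{pr}$. Hence they are homotopic to this limit for small
$\eps$, and $\tilde s_\eps^*\beta_1=\mathrm{pr}^*\alpha$. The class $\tilde s_\eps^*\beta_2$ is the
pullback of $s_\eps^*\alpha_\eps$. Integrate Equation \eqref{eq:zero2} over $S^{2k-1}$ and let
$\eps\to0$. By Lemma \ref{lem:spheres} we obtain $\alpha\cup[\omega]=0$ in
$H^*(K')=H^*(\Sigma\setminus D)$.
\end{proof}

\subsection{Computation of \texorpdfstring{$\Phi$}{Phi}}\label{sec:Phi}

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
We write $\doteq$ for equality up to a nonzero constant. Work in the chart $\xi_k=u_k=1$, and put
$z=\xi^2$ and $dz=dz_1\wedge\dots\wedge dz_{k-1}$. The symbols $\dlog a$, $\dlog b$, $\dlog c$ and
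$\dlog t$ denote the wedge products of the logarithmic differentials of the nonconstant entries. By
definition,
$$
\omega\doteq\frac{(\det c)^{1/2}}{u_1\cdots u_{k-1}}\bigwedge_{i<k}d\xi_i,\qquad
\omega'\doteq\frac{(\det b)^{1/2}}{y_1\cdots y_k}\bigwedge_{i<k}d\big(a_i^{1/2}\xi_i\big).
$$
Hence
\begin{equation}\label{eq:omegas}
\omega\wedge\omega'\doteq
\frac{(t_1\cdots t_n)^{1/2}}{y_1\cdots y_k\,u_1\cdots u_{k-1}}\ dz\wedge\dlog a .
\end{equation}

By Equation \eqref{eq:onSigma}, the map $\varphi_1\iota$ is given by $p=y$ and $\zeta=\Theta_xz$.
Since $\Theta_x$ is invertible, it takes values in the open set $V$ of Proposition \ref{prop:CG}.
So $\alpha$ lifts to $\mathbb{H}^n(\Sigma,\Omega_\Sigma^{\geq2k-1})$. We have
$$
(2k-1)+(2k-2)=n+k-1=\dim\Sigma .
$$
It follows that $\alpha\cup[\omega\wedge\omega']$ is the image of the class in
$H^{k-1}(\Sigma,K_\Sigma)$ represented by a nonzero multiple of the \v{C}ech cocycle
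$$
\eta=\frac{\Omega'\wedge\omega\wedge\omega'}{\zeta_1\cdots\zeta_k}.
$$
In our chart, $\Omega'\doteq dy_1\wedge\dots\wedge dy_k\wedge du_1\wedge\dots\wedge du_{k-1}$.
Modulo the forms $dz_i$ and $da_i$, the equations of $\Sigma$ give
$$
2\,\frac{dy_j}{y_j}\equiv\frac{db_j}{b_j},\qquad 2\,\frac{du_j}{u_j}\equiv\frac{dc_j}{c_j}.
$$
Together with Equation \eqref{eq:omegas}, this yields
$$
\eta\doteq(t_1\cdots t_n)^{1/2}\ \dlog t\wedge\frac{dz}{\zeta_1\cdots\zeta_k}
\doteq\frac{(t_1\cdots t_n)^{1/2}}{\det\Theta_x}\ \dlog t\wedge
\bigwedge_{i<k}\dlog\frac{\zeta_i}{\zeta_k}.
$$
The last factor is the pullback of the standard generator of $H^{k-1}(\P^{k-1},K_{\P^{k-1}})$ under
the map $\zeta:\Sigma\to\P^{k-1}$. On each fibre of $\varpi$ this map is finite and surjective, so
the fibre integral of this factor is a nonzero constant. Since $(\det\Theta_x)^2\doteq g$, the fibre
integral of $\eta$ is a nonzero constant multiple of $\Phi$.
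\end{proof}

\subsection{The poles of \texorpdfstring{$\Phi$}{Phi}}\label{sec:poles}

\begin{proof}[Proof of Proposition \ref{prop:nonexact}]
Each $t_i$ occurs linearly in one row and one column of $G(t,0)$ and nowhere else. Thus $g$ has
degree at most $2$ in each variable, and we regard it as a section of $\mathcal{O}(2,\dots,2)$ on
$(\P^1)^n$. When it is nonzero, let $D_g$ be its divisor. Let $\partial$ be the toric boundary of
$(\P^1)^n$. The rational section
$$
\Phi^{\otimes 2}=\frac{(dt_1\wedge\dots\wedge dt_n)^{\otimes 2}}{t_1\cdots t_n\,g(t)}
$$
of $K^{\otimes2}$ has divisor $-(\partial+D_g)$.

We claim that for general $(M,L,\lambda_0)$ we have $g\neq0$, and the pair
$\big((\P^1)^n,\frac12(\partial+D_g)\big)$ is log canonical. By (L2), this is an open condition on
the affine space of all triples in which the last row of $L$ is $e_k^T$. So it is enough to check it
for $M=L=1$ and $\lambda_0=0$. In this case $G(t,0)$ is the direct sum of the matrices
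$$
\begin{pmatrix}0&a_ib_i&c_i\\ a_ib_i&0&1\\ c_i&1&0\end{pmatrix}\quad(i<k),
\qquad\qquad
\begin{pmatrix}0&b_k&1\\ b_k&0&1\\ 1&1&1\end{pmatrix}.
$$
Therefore
$$
g=2^{k-1}\,t_1\cdots t_n\,(2-b_k).
$$
The divisor $\frac12(\partial+D_g)$ then has simple normal crossing support and coefficients at most
$1$. This proves the claim.

Now choose a smooth compactification of $B$ with simple normal crossing boundary which maps to
$(\P^1)^n$. The form $\Phi$ is regular on $B$, and by (L2) it has at most simple poles along the
boundary. By (L1), its class in $H^n(B)$ is nonzero.
\end{proof}

\end{document}
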